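# Coinvariants detect isomorphisms: a short proof of the fundamental theorem of Hom-Hopf modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caenepeel and Goyvaerts proved that Hopf modules over a monoidal Hom-Hopf algebra are equivalent to modules over the ground ring equipped with an automorphism. We give a short proof from the axioms, over any commutative ring. Convolution with the identity turns maps into the coinvariants bijectively into colinear maps. Hence a morphism that is bijective on coinvariants is an isomorphism, and the theorem follows. The proof needs no projection onto the coinvariants, no anti-(co)multiplicativity of the antipode, no untwisting and no monadicity theorem.

## 1. Known proofs and what is new

The fundamental theorem of Hopf modules says that multiplication $M^{\mathrm{co}H}\otimes H\to M$ is an isomorphism. It is due to Larson and Sweedler [LS], [S, Theorem 4.1.1]; see [BW, 15.5] for commutative ground rings. The main theorem of Caenepeel and Goyvaerts [CG, Theorem 4.1] extends it to monoidal Hom-Hopf algebras. I know of three routes to their theorem.

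1. **The direct proof** [CG] follows Sweedler. It uses the identity $\Delta S(h)=S(h_2)\otimes S(h_1)$ to show that $P(m)=m_0S(m_1)$ is coinvariant. Two more calculations show that $m\mapsto P(m_0)\otimes m_1$ is a left and a right inverse of multiplication.

2. **Reduction to a known case.** One can untwist $H$ to an ordinary Hopf algebra with an automorphism ([CG, §2]; see [J, Lemma 3.7] for a recent BiHom version). One then untwists the Hopf modules and the two functors, and applies the classical theorem. Alternatively, one can apply the theorem for braided categories [T, Theorem 3.4] to the category constructed in [CG]. These reductions are the shortest route if the known case is taken for granted. Written out in full, they add a translation step to the projection argument of route 1.

3. **Descent.** One can specialize the theorems for Hopf monads and bimonads in [BLV, Theorem 6.11] and [AC]. These rest on Beck's theorem and have hypotheses on the preservation of (co)equalizers.

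**What is new** is the proof. We show directly that the coinvariants functor reflects isomorphisms. This reduces the theorem to the formula $(N\otimes H)^{\mathrm{co}H}=N\otimes1$, which is part of the statement in any case.

The antipode identity and the three calculations of route 1 are replaced by the three short displays (6), (7) and (8) below. The antipode is used only in (6), through its defining axiom. The twisting costs no extra step: erasing all superscripts $\pm$ gives a proof of the classical theorem of the same length. So the argument also simplifies the classical part of route 2, while removing its translation step.

The ingredients have precedents. Lemma 1 is the usual associativity of convolution. Lemma 2 adapts to Hopf modules a device from the theory of cleft extensions [DT] and trivial quantum principal bundles [BM], where colinear maps into the total algebra are described by convolution with a trivialization. Corollary 3 uses Yoneda's argument, and Lemma 4 is standard. I have not found the theorem proved this way in the literature, even for ordinary Hopf algebras. No cited result is used in the proof.

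## 2. Definitions and statement

Let $k$ be a commutative ring and $\otimes=\otimes_k$. Let $\mathcal H$ be the category of $k$-modules equipped with an automorphism; it is the underlying category of $\widetilde{\mathcal H}(\mathcal M_k)$ in [CG]. On every object we write the automorphism as $x\mapsto x^+$ and its inverse as $x\mapsto x^-$. It acts factorwise on tensor products and trivially on $k$.

**A *map* always means a morphism of $\mathcal H$**, that is, a $k$-linear map commuting with the automorphisms. The set of maps $X\to Y$ is $\operatorname{Hom}(X,Y)$. Iterated tensor products are identified in the ordinary way, and Sweedler sums are implicit.

A *monoidal Hom-Hopf algebra* is an object $H$ with five maps: a product, a unit (so $1^+=1$), a coproduct $\Delta h=h_1\otimes h_2$, a counit $\varepsilon$ and an antipode $S$. The maps $\Delta$ and $\varepsilon$ preserve products and units, and

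$$(a^-g)h^+=a(gh),\qquad h1=1h=h^+,$$

$$h_{11}\otimes h_{12}\otimes h_2=h_1^-\otimes h_{21}\otimes h_{22}^+,\qquad \varepsilon(h_1)h_2=h_1\varepsilon(h_2)=h^-,$$

$$S(h_1)h_2=h_1S(h_2)=\varepsilon(h)1. \tag{1}$$

Fix such an $H$. We drop the words "right" and "Hom" from the following notions of [CG].

A *module* is an object $X$ with a map $X\otimes H\to X$ such that
$$(x^-g)h^+=x(gh),\qquad x1=x^+. \tag{2}$$

A *comodule* is an object $V$ with a map $\rho\colon V\to V\otimes H$, written $\rho(v)=v_0\otimes v_1$, such that
$$v_{00}\otimes v_{01}\otimes v_1=v_0^-\otimes v_{11}\otimes v_{12}^+,\qquad v_0\,\varepsilon(v_1)=v^-. \tag{3}$$
A map $f\colon V\to W$ between comodules is *colinear* if $\rho f=(f\otimes\mathrm{id})\rho$. The colinear maps form the set $\operatorname{Hom}^H(V,W)$.

A *Hopf module* is a module and comodule $M$ such that
$$\rho(mh)=m_0h_1\otimes m_1h_2. \tag{4}$$
Hopf modules and $H$-linear colinear maps form a category $\mathcal H^H_H$. In both $\mathcal H$ and $\mathcal H^H_H$, a bijective morphism is an isomorphism.

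For a Hopf module $M$, put $\iota(m)=m^-\otimes1$. The *coinvariants* are
$$GM=M^{\mathrm{co}H}=\{m\in M:\rho(m)=\iota(m)\}.$$
For $N\in\mathcal H$, let $FN=N\otimes H$, with
$$(n\otimes a)h=n^+\otimes ah^-,\qquad \rho(n\otimes a)=(n^-\otimes a_1)\otimes a_2^+. \tag{5}$$
On morphisms, $G$ is restriction and $Ff=f\otimes\mathrm{id}$. The routine check that these functors are well defined is in the Appendix.

**Theorem** (Caenepeel–Goyvaerts). *The functors $F\colon\mathcal H\to\mathcal H^H_H$ and $G\colon\mathcal H^H_H\to\mathcal H$ are inverse equivalences. More precisely,*
$$\eta_N\colon N\to GFN,\quad n\mapsto n^-\otimes1,\qquad\qquad \theta_M\colon FGM\to M,\quad n\otimes h\mapsto nh$$
*are the unit and counit of an adjoint equivalence.*

We assume neither that $H$ is flat nor that $S$ is bijective.

## 3. Proof

**Lemma 1.** *Let $V$ be a comodule and $X$ a module. The operator $T$ on $\operatorname{Hom}(V,X)$ given by*
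$$(Tf)(v)=f(v_0)\,v_1$$
*is bijective.*

*Proof.* For a map $u\colon H\to H$, put $(T_uf)(v)=f(v_0)u(v_1)$. This is a composite of maps, hence a map. By (3) and then (2),
$$(T_wT_uf)(v)=\big(f(v_{00})u(v_{01})\big)w(v_1)=\big(f(v_0)^-u(v_{11})\big)w(v_{12})^+=f(v_0)\big(u(v_{11})w(v_{12})\big). \tag{6}$$
If $(u,w)$ is $(\mathrm{id},S)$ or $(S,\mathrm{id})$, then by (1) the last term is $f(v^-)1=f(v)$. So $T_S$ is inverse to $T=T_{\mathrm{id}}$. ∎

**Lemma 2.** *Let $V$ be a comodule and $M$ a Hopf module. A map $f\colon V\to M$ has coinvariant values if and only if $Tf$ is colinear. Hence $T$ restricts to a bijection*
$$\operatorname{Hom}(V,GM)\;\cong\;\operatorname{Hom}^H(V,M).$$

*Proof.* Give $M\otimes H$ the diagonal action $(m\otimes a)h=mh_1\otimes ah_2$. The axioms (2) hold factor by factor, because the map $\Delta$ preserves products and the unit. Apply $T$ to the two maps $\rho f,\ \iota f\colon V\to M\otimes H$. By (4) and (3) respectively,
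$$T(\rho f)(v)=\rho(f(v_0))\,v_1=\rho\big((Tf)(v)\big), \tag{7}$$
$$T(\iota f)(v)=f(v_0)^-v_{11}\otimes v_{12}^+=f(v_{00})v_{01}\otimes v_1=(Tf)(v_0)\otimes v_1. \tag{8}$$
The right-hand sides agree for all $v$ exactly when $Tf$ is colinear. By Lemma 1, the left-hand sides agree for all $v$ exactly when $\rho f=\iota f$. The last assertion follows from Lemma 1 with $X=M$. ∎

**Corollary 3.** *A morphism of Hopf modules $\varphi\colon M\to M'$ is an isomorphism if $G\varphi$ is.*

*Proof.* Since $\varphi$ is $H$-linear, $\varphi\circ Tf=T(\varphi\circ f)$. So Lemma 2 identifies
$$\varphi\circ-\colon\ \operatorname{Hom}^H(V,M)\to\operatorname{Hom}^H(V,M')$$
with composition with $G\varphi$. It is therefore bijective for every comodule $V$. Surjectivity for $V=M'$ gives a colinear $\psi$ with $\varphi\psi=\mathrm{id}$. Since $\varphi\psi\varphi=\varphi$, injectivity for $V=M$ gives $\psi\varphi=\mathrm{id}$. ∎

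**Lemma 4.** *For every $N\in\mathcal H$, the map $\eta_N$ is an isomorphism from $N$ onto $GFN$.*

*Proof.* The values of $\eta_N$ are coinvariant because $\Delta1=1\otimes1$. Put $\pi(n\otimes a)=\varepsilon(a)n^+$, so that $\pi\eta_N=\mathrm{id}$. By (5) and the counit axiom, $(\pi\otimes\mathrm{id})\rho$ is the identity of $FN$. Hence every coinvariant $x$ satisfies
$$x=(\pi\otimes\mathrm{id})(x^-\otimes1)=\eta_N(\pi x).\qquad∎$$

**Proof of the Theorem.** The map $\theta_M$ is a morphism of Hopf modules. Indeed, for $n\in GM$, (2) and (4) give
$$(na)h=n^+(ah^-),\qquad \rho(na)=n^-a_1\otimes a_2^+,$$
which match the two formulas (5).

Since $n^-1=n$, we have $G\theta_M\circ\eta_{GM}=\mathrm{id}$. By Lemma 4, $G\theta_M$ is an isomorphism. By Corollary 3, so is $\theta_M$.

Both $\eta$ and $\theta$ are natural, as their formulas show. The remaining triangle identity, $\theta_{FN}\circ F\eta_N=\mathrm{id}$, reads $(n^-\otimes1)h=n\otimes h$, which holds by (5). ∎

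## 4. Two remarks

Neither remark is needed for the proof.

**The explicit inverse.** The formula in [CG] follows with no further calculation. Put $P=T^{-1}(\mathrm{id}_M)$, so that $P(m)=m_0S(m_1)$. Since $\mathrm{id}_M$ is colinear, $P$ has coinvariant values by Lemma 2. The equation $TP=\mathrm{id}_M$ says that $\theta_M(P(m_0)\otimes m_1)=m$. Therefore
$$\theta_M^{-1}(m)=m_{00}S(m_{01})\otimes m_1.$$

**The twisted monoidal category.** The definitions of §2 arise in [CG] from a twisted monoidal structure on the objects with automorphism in a monoidal category $(\mathcal C,\otimes,I,a,l,r)$. Writing $\alpha$ for each automorphism, its constraints are
$$\tilde a=a\circ((\alpha\otimes\mathrm{id})\otimes\alpha^{-1}),\qquad \tilde l=\alpha\circ l,\qquad \tilde r=\alpha\circ r,$$
and a braiding, if there is one, is unchanged.

Their coherence follows by standard transport of structure. On a bracketed tensor product, let $J$ apply $\alpha^d$ to each factor, where $d$ is the depth of that factor in the bracketing tree. An associator lowers the depths in its three arguments by $1,0,-1$. A unit constraint lowers the depths in its argument by $1$, and a braiding preserves depths. By naturality, each edge of a twisted pentagon, triangle or hexagon is thus $J^{-1}eJ$, where $e$ is the untwisted edge. So these diagrams commute. The same equations say that $\alpha\otimes\alpha$ makes the identity functor a (braided) monoidal isomorphism between the two structures. This recovers [CG, Propositions 2.1, 2.2, 2.7 and 2.11].

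## Appendix: the functors are well defined

The submodule $GM$ is the kernel of the map $\rho-\iota$, so it is stable under $m\mapsto m^\pm$. Colinear maps preserve coinvariants. Thus $G$ is a functor.

The operations (5) are composites of maps. For $x=n\otimes a$, the axioms of $H$ give $x1=x^+$ and $x_0\varepsilon(x_1)=x^-$, together with
$$(x^-g)h^+=n^+\otimes(a^-g^-)h=n^+\otimes a(gh)^-=x(gh),$$
$$x_{00}\otimes x_{01}\otimes x_1=n^{--}\otimes a_{11}\otimes a_{12}^+\otimes a_2^+=n^{--}\otimes a_1^-\otimes a_{21}^+\otimes a_{22}^{++}=x_0^-\otimes x_{11}\otimes x_{12}^+,$$
$$\rho(xh)=(n\otimes a_1h_1^-)\otimes a_2^+h_2=x_0h_1\otimes x_1h_2.$$
So $FN$ is a Hopf module. For any map $f$, the map $f\otimes\mathrm{id}$ commutes with the operations (5). Thus $F$ is a functor.

## References

[AC] M. Aguiar, S. U. Chase, *Generalized Hopf modules for bimonads*, arXiv:1212.3539.

[BLV] A. Bruguières, S. Lack, A. Virelizier, *Hopf monads on monoidal categories*, Adv. Math. 227 (2011), 745–800; arXiv:1003.1920.

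[BM] T. Brzeziński, S. Majid, *Quantum group gauge theory on quantum spaces*, Comm. Math. Phys. 157 (1993), 591–638.

[BW] T. Brzeziński, R. Wisbauer, *Corings and Comodules*, Cambridge University Press, 2003.

[CG] S. Caenepeel, I. Goyvaerts, *Monoidal Hom-Hopf algebras*, arXiv:0907.0187. Numbering follows the arXiv version whose §1 is "Preliminary results".

[DT] Y. Doi, M. Takeuchi, *Cleft comodule algebras for a bialgebra*, Comm. Algebra 14 (1986), 801–817.

[J] Q. Jin, *Modified induction and a torsion-theoretic equivalence for relative BiHom-Hopf modules*, arXiv:2608.15615.

[LS] R. G. Larson, M. E. Sweedler, *An associative orthogonal bilinear form for Hopf algebras*, Amer. J. Math. 91 (1969), 75–94.

[S] M. E. Sweedler, *Hopf Algebras*, Benjamin, 1969.

[T] M. Takeuchi, *Finite Hopf algebras in braided tensor categories*, J. Pure Appl. Algebra 138 (1999), 59–82.
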